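\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks,linktocpage,citecolor=purple,linkcolor=blue]{hyperref}

\tikzset{bead/.style={circle,draw,inner sep=2pt},dot/.style={circle,fill,inner sep=1.4pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vo}{vo}
\DeclareMathOperator{\sgn}{sgn}

\title{Odd cycles and the Prym map in genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
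We show that the minimal toroidal resolution of the Prym map $\overline{R}_4\dashrightarrow\overline{A}_3$ is determined by the distances between disjoint odd cycles of the dual graphs, and we compute it by hand. In four cases the result is coarser than the one previously recorded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A connected \'etale double cover of a curve of genus $g$ has a Prym variety, which is principally polarized of dimension $g-1$. The resulting period map $R_g\to A_{g-1}$ is in general only a rational map from Beauville's space $\overline{R}_g$ of admissible covers~\cite{Bea} to a toroidal compactification of $A_{g-1}$. For $g=4$ the three standard compactifications agree, and we write this map as
\[
\overline{p}_4:\overline{R}_4\dashrightarrow\overline{A}_3.
\]

The first points of indeterminacy were found by Friedman and Smith~\cite{FS}. For the second Voronoi compactification, Alexeev, Birkenhake and Hulek~\cite{ABH} and Vologodsky~\cite{Vol02} determined all of them. Resolving the map is a polyhedral problem: for each boundary stratum, with dual double cover $\tG\to G$, one must subdivide the cone $\RR_{\geq0}^{E(G)}$ of edge lengths, and there is a coarsest subdivision that works. Particular strata were treated by Vologodsky~\cite{Vol04} and by Casalaina-Martin, Grushevsky, Hulek and Laza~\cite{CMGHL}, who also settled the case $g=3$.

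The case $g=4$ was treated by Zakharov~\cite{Zak}. He subdivides $\RR_{\geq0}^{E(G)}$ according to the trigonal structures provided by Cools and Draisma~\cite{CD}. He then proves that this \emph{trigonal decomposition} resolves $\overline{p}_4$, using the tropical trigonal construction~\cite{RZ1} and the Mumford--Namikawa extension of the Torelli map. The passage to the minimal decomposition is a computer calculation, which enumerates 821 trigonal structures and compares Voronoi polytopes.

In this paper, we find the minimal decomposition directly. It suffices to consider free double covers of trivalent graphs, and for these the answer is a single rule (Theorem~\ref{thm:main}). Call a cycle of $G$ odd if its preimage is connected, and even otherwise.
\begin{quote}
\emph{The minimal decomposition consists of the common domains of linearity of the distances between pairs of disjoint odd cycles, measured both in $G$ and in each graph obtained from $G$ by contracting an even cycle disjoint from the pair.}
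\end{quote}
The proof has two short steps. In rank three, the second Voronoi cones are the domains of linearity of the \emph{vonorms}, the minima of a quadratic form on the residue classes modulo $2$. For a Prym lattice, reduction modulo $4$ expresses the vonorms through the distances above. From the literature we take only the two facts that turn the problem into a polyhedral one: the monodromy criterion of~\cite{CMGHL} and the classical description of the fan defining $\overline{A}_3$. The rule and the pigeonhole principle also give a new proof that the trigonal decomposition resolves $\overline{p}_4$ (Theorem~\ref{thm:trigonal}, which is Theorem 3.4 of~\cite{Zak}).

In the Appendix we apply the rule to every cover. All the decompositions listed in~\cite{Zak} do resolve $\overline{p}_4$ (once some signs are adjusted in one case), but four of them are not minimal: where that list has $6$, $6$, $8$ and $10$ cones, the minimal decompositions have $5$, $5$, $6$ and $7$. We confirm this correction by a second, independent calculation. We do not discuss the relation with second moments considered in~\cite{Zak}.

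Our tools have the following sources. Vonorms, and their description in rank three, are due to Conway and Sloane~\cite{CS}, building on Selling and Voronoi; for their domains of linearity in any rank see~\cite{DSK}. Under the name of tropical theta constants, they were applied to tropical Jacobians by Chua, Kummer and Sturmfels~\cite{CKS}, and recently by Mandelshtam~\cite{Man}. Tropical Pryms were studied through signed graphs in~\cite{RZ2}. The shortest vectors that we construct are sums of the cycle-tree flows of Chen, Wang and Zaslavsky~\cite{CW,CWZ}, and our joins are the $T$-joins of combinatorial optimization~\cite{EJ}. The reduction to trivalent graphs is the one used in~\cite{Zak}.

\section{Double covers, joins, and vonorms}

In this section we compute the vonorms of the Prym lattice of a double cover. The genus $g\geq2$ is arbitrary.

\subsection{Graphs and double covers}

Graphs are finite and connected, and may have loops and multiple edges. A \emph{cycle} is a connected subgraph in which every vertex has valence two. For $\ell\in\RR_{\geq0}^{E(G)}$ and a set of edges $F$, we put $\ell(F)=\sum_{e\in F}\ell(e)$. We write $G/F$ for the contraction of $G$ along $F$.

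By a \emph{double cover} $p:\tG\to G$ of genus $g$ we mean the map of dual graphs attached to a point of $\overline{R}_g$. Thus $G$ is a stable vertex-weighted graph of genus $g$, and is the quotient of $\tG$ by an involution $\iota$ that reverses no edge. A vertex or edge of $G$ with a single preimage is \emph{dilated}, and $p$ is \emph{free} if nothing is dilated. We call $p$ \emph{maximal} if it is free and $G$ is trivalent with all vertex weights zero.

The \emph{Prym lattice} is $\Lambda=(\Id-\iota)H_1(\tG,\ZZ)$. Write $x(\te)$ for the coefficient of an oriented edge $\te$ in $x\in\Lambda$. Its absolute value depends only on $e=p(\te)$, and we denote it by $|x_e|$. It vanishes if $e$ is dilated. Edge lengths $\ell\in\RR_{\geq0}^{E(G)}$ define the quadratic form
\[
Q_\ell(x)=\sum_{e\in E(G)}\ell(e)\,|x_e|^2,\qquad x\in\Lambda.
\]

If $p$ is free, then
\begin{equation}\label{eq:anti}
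\Lambda=\{x\in H_1(\tG,\ZZ):\iota x=-x\}.
\end{equation}
Indeed, an element of the right hand side is $x=y-\iota y$ for some integral $1$-chain $y$. The boundary $\partial y$ is $\iota$-invariant of degree zero, so it equals $p^*\partial z$ for a $1$-chain $z$ on $G$. Then $y-p^*z$ is closed, and $\Id-\iota$ sends it to $x$.

\subsection{Multicycles and joins}

Let $p$ be maximal. A cycle $Z\subset G$ is \emph{odd}, with $\sgn Z=-1$, if $p^{-1}(Z)$ is connected. Otherwise it is \emph{even}, with $\sgn Z=1$.

\begin{definition}
An \emph{even multicycle} is a union $c$ of disjoint cycles, possibly empty, of which an even number are odd. A \emph{$c$-join} is a set $J$ of edges of $G/c$ whose vertices of odd valence are exactly the images of the odd cycles of $c$. We put
\[
d_c(\ell)=\min\{\ell(J):J\text{ is a $c$-join}\}.
\]
\end{definition}

Joins exist: connect the odd cycles in pairs by paths and add these paths modulo $2$. Deleting a cycle of $G/c$ from a join leaves a join, so the minimum is attained on a forest in $G/c$. In particular, if $c$ has exactly two odd cycles, then $d_c$ is the distance between them in $G/c$.

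\subsection{The vonorms of the Prym lattice}

The \emph{vonorms} of a positive semidefinite form $Q$ with rational kernel on a lattice $\Lambda$ are the numbers
\[
\vo_c(Q)=\min\{Q(x):x\in c\},\qquad c\in\Lambda/2\Lambda.
\]

\begin{proposition}\label{prop:vonorm}
Let $\tG\to G$ be a maximal double cover. The map $x\mapsto\overline{x}=\{e:|x_e|\text{ is odd}\}$ identifies $\Lambda/2\Lambda$ with the set of even multicycles, and
\[
\vo_c(Q_\ell)=\ell(c)+4d_c(\ell)\qquad\text{for all }\ell\in\RR_{\geq0}^{E(G)}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:anti}, $\Lambda$ consists of the anti-invariant integer flows on $\tG$. We first write down the conditions on such a flow $x$ over a cycle $Z$ with consecutive edges $e_1,\ldots,e_n$. Lift the walk $e_1,\ldots,e_n,e_1$ to a walk $\te_1,\ldots,\te_{n+1}$. Put $a_i=x(\te_i)$, and let $b_i$ be the outflow along the third half-edge at the vertex between $\te_i$ and $\te_{i+1}$. The edge $\te_{n+1}$ is $\te_1$ if $Z$ is even and $\iota\te_1$ if $Z$ is odd, so the conditions are
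\begin{equation}\label{eq:cycle}
a_{i+1}=a_i-b_i\quad(1\leq i\leq n),\qquad a_{n+1}=(\sgn Z)\,a_1.
\end{equation}

Let $x\in\Lambda$. The set $c=\overline{x}$ has even valence at each vertex, so it is a union of disjoint cycles. Let $J=\{e:|x_e|\equiv2\bmod 4\}$. At a vertex not on $c$, conservation of flow modulo $4$ shows that $J$ has even valence. Along a cycle $Z$ of $c$ we have $a_i\equiv\pm1\bmod4$, and the sign changes exactly when $b_i\equiv2\bmod4$. By~\eqref{eq:cycle}, the valence of $J$ at the vertex $Z$ of $G/c$ is odd if and only if $Z$ is odd. The number of vertices of odd valence is even, so $c$ is an even multicycle and $J$ is a $c$-join. Therefore
\[
Q_\ell(x)\geq\ell(c)+4\ell(J)\geq\ell(c)+4d_c(\ell).
\]

Conversely, let $c$ be an even multicycle and let $J$ be a shortest $c$-join that is a forest in $G/c$. We construct $x\in\Lambda$ with $|x_e|$ equal to $1$ on $c$, to $2$ on $J$, and to $0$ elsewhere. This can be done locally over each vertex of $G/c$. At a vertex not on $c$, there are either no edges of $J$ or two, and we send two units in along one and out along the other. Along a cycle of $c$, we take $a_i=\pm1$, changing sign at each end of an edge of $J$; then~\eqref{eq:cycle} holds because $J$ is a join. The local solutions at the two ends of an edge of $J$ agree on it up to sign. Each local solution may be negated and $J$ is a forest, so we can make them all agree. The resulting $x$ has $\overline{x}=c$ and $Q_\ell(x)=\ell(c)+4d_c(\ell)$.

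Finally, $\overline{x}=\overline{y}$ if and only if all coefficients of $x-y$ are even, which by~\eqref{eq:anti} means that $x-y\in2\Lambda$.
\end{proof}

\section{Toroidal compactification and resolution of the period map}

In this section we recall the fan that defines $\overline{A}_3$ and the criterion for resolving $\overline{p}_4$. We then prove the two theorems.

\subsection{The admissible decomposition in rank three}

Let $\Omega_3^{\rt}$ be the cone of positive semidefinite forms on $\ZZ^3$ with rational kernel. A \emph{superbase} is a quadruple $v=(v_0,v_1,v_2,v_3)$ of vectors that generate $\ZZ^3$ and have sum zero. For any quadratic form $Q$ we have Selling's formula
\begin{equation}\label{eq:Selling}
Q\Big(\sum_i m_iv_i\Big)=\sum_{i<j}p_{ij}(m_i-m_j)^2,\qquad p_{ij}=\tfrac14\big(Q(v_i-v_j)-Q(v_i+v_j)\big).
\end{equation}
The space $\overline{A}_3$ is defined by the second Voronoi decomposition $\tau$ of $\Omega_3^{\rt}$. Classically, $\tau$ consists of the cones
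\[
\sigma(v)=\{Q:p_{ij}\geq0\text{ for all }i<j\}
\]
and their faces, where $v$ runs over all superbases (see~\cite{CS,Nam,Val}).

We will use the following remark twice.
\begin{itemize}
\item[$(*)$] Suppose that a minimum of linear functions is linear on a convex cone $K$. If one of the functions attains the minimum at a point of the relative interior of $K$, then it does so on all of $K$.
\end{itemize}
Indeed, the difference is linear and nonnegative on $K$ and vanishes at a relative interior point.

\begin{proposition}[cf.~\cite{CS}]\label{prop:Selling}
A convex cone $K\subset\Omega_3^{\rt}$ lies in a cone of $\tau$ if and only if all vonorms are linear on $K$.
\end{proposition}

\begin{proof}
Given a superbase $v$, each class modulo $2$ contains a vector $v_S=\sum_{i\in S}v_i$, and consists of the vectors $\sum m_iv_i$ with $m_i$ odd exactly for $i\in S$. Among these, $v_S$ minimizes every $(m_i-m_j)^2$. By~\eqref{eq:Selling}, the vonorms on $\sigma(v)$ are the linear functions $Q\mapsto Q(v_S)$.

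Conversely, suppose that the vonorms are linear on $K$, and choose $v$ so that $\sigma(v)$ contains a relative interior point of $K$. By $(*)$, the vector $v_i+v_j$ is shortest in its class for every $Q\in K$. In particular $Q(v_i+v_j)\leq Q(v_i-v_j)$, so $K\subset\sigma(v)$.
\end{proof}

\subsection{The Prym map near the boundary}\label{subsec:reduction}

Let $\tG\to G$ be a double cover of genus $4$, and let $R(\tG/G)\subset\overline{R}_4$ be its stratum. Pulling forms back along any surjection $\ZZ^3\to\Lambda$, we obtain a linear map
\[
\phi:\RR_{\geq0}^{E(G)}\to\Omega_3^{\rt},\qquad \ell\mapsto Q_\ell.
\]
By~\cite[Proposition 4.3]{CMGHL}, this map describes the monodromy around the boundary divisors through $R(\tG/G)$. The extension criterion for toroidal compactifications (see~\cite{CMGHL}) then reads as follows: \emph{the toric modification given by a rational fan subdividing $\RR_{\geq0}^{E(G)}$ resolves $\overline{p}_4$ along $R(\tG/G)$ if and only if $\phi$ maps each cone of the fan into a cone of $\tau$.} The coarsest such fan, the pullback of $\tau$, is the \emph{minimal decomposition}. These pullbacks are compatible with one another, and together they define the minimal toroidal resolution.

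As in~\cite{Zak}, only maximal covers need to be considered. Contracting a set $F\subset E(G)$ together with its preimage gives an equivariant surjection on first homology, hence a surjection of Prym lattices, and this preserves $|x_e|$ for $e\notin F$. So the minimal decomposition of the contracted cover is the restriction of that of $\tG\to G$ to the face $\ell|_F=0$. If $F$ is the set of dilated edges, then $Q_\ell$ does not depend on $\ell|_F$, and the minimal decomposition of $\tG\to G$ is the product of this restriction with $\RR_{\geq0}^F$.

It remains to note that a cover without dilated edges is a contraction of a maximal one. Each of its dilated vertices corresponds to a connected \'etale cover, so it has positive weight. Trade one unit of this weight for an odd loop, which makes the cover free. Then trade all remaining weights for even loops, and expand each vertex of valence greater than three into a trivalent tree.

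\subsection{The minimal resolution}

Let $\tG\to G$ be a maximal cover of genus $4$. Call an even multicycle \emph{essential} if it consists of two odd cycles $A$, $B$ and at most one even cycle. In this case $d_c$ is the distance from $A$ to $B$ when the edges of $c$ are given length zero. For every other even multicycle, $d_c$ is linear. Indeed, either $c$ has no odd cycles and $d_c=0$, or $c$ has four cycles, so that $G/c$ is a tree and the $c$-join is unique.

Let $\cF(\tG/G)$ be the rational fan of common domains of linearity of the $d_c$. Its maximal cones are the full-dimensional subsets of $\RR_{\geq0}^{E(G)}$ obtained by choosing a path from $A$ to $B$ in $G/c$ for every essential $c$, and requiring each chosen path to be shortest.

\begin{theorem}\label{thm:main}
For every maximal double cover $\tG\to G$ of genus $4$, the minimal decomposition resolving $\overline{p}_4$ along $R(\tG/G)$ is $\cF(\tG/G)$. The minimal decompositions for all other strata are obtained from these by restricting to faces and multiplying by the orthant of the dilated edges.
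\end{theorem}

\begin{proof}
Let $K\subset\RR_{\geq0}^{E(G)}$ be a convex cone. By Proposition~\ref{prop:Selling}, $\phi(K)$ lies in a cone of $\tau$ if and only if all the functions $\ell\mapsto\vo_c(Q_\ell)$ are linear on $K$. By Proposition~\ref{prop:vonorm}, this holds if and only if all the $d_c$ are linear on $K$. By $(*)$, this holds if and only if $K$ lies in a cone of $\cF(\tG/G)$. Hence a fan resolves $\overline{p}_4$ along $R(\tG/G)$ exactly when it refines $\cF(\tG/G)$. The second assertion was shown in Section~\ref{subsec:reduction}.
\end{proof}

\subsection{The trigonal decomposition}

Trigonal structures played no part in Theorem~\ref{thm:main}, and the Appendix does not use them either. We now explain why they resolve the Prym map.

Let $G'$ be obtained from $G$ by subdividing edges and attaching trees. Let $\psi:G'\to D$ be a harmonic morphism of degree $3$ to a tree. This means that $\psi$ sends vertices to vertices and edges to edges, and that the vertices and edges of $G'$ have positive integer degrees with two properties. The degrees in each fiber add up to $3$; and for every vertex $u$ of $G'$ and every edge $t$ at $\psi(u)$, the degrees of the edges at $u$ over $t$ add up to $\deg u$.

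Lengths $\delta\in\RR_{\geq0}^{E(D)}$ induce the lengths $\delta(\psi(e))/\deg e$ on $G'$, and hence lengths on $G$. The image of this linear map is the \emph{trigonal cone} $C_\psi\subset\RR_{\geq0}^{E(G)}$. The trigonal decomposition of~\cite{Zak} is made up of such cones for maximal covers, and is induced on the other strata as in Section~\ref{subsec:reduction}.

\begin{theorem}\label{thm:trigonal}
For every maximal double cover $\tG\to G$ of genus $4$, each trigonal cone lies in a cone of $\cF(\tG/G)$. Consequently, the trigonal decomposition resolves $\overline{p}_4$.
\end{theorem}

\begin{proof}
Let $c$ be essential, with odd cycles $A$ and $B$. We must show that $d_c$ is linear in $\delta$. We work in $G'$, with the edges of $c$ given length zero. The least length of an edge over $t\in E(D)$ is then
\[
m(t)=\begin{cases}0,&t\in\psi(c),\\ \delta(t)/\max\{\deg e:\psi(e)=t\},&t\notin\psi(c),\end{cases}
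\]
which is linear in $\delta$. Fix a path in $D$ with vertices $u_0,\ldots,u_n$ and edges $t_1,\ldots,t_n$, where $u_0\in\psi(A)$ and $u_n\in\psi(B)$. We claim that $d_c=m(t_1)+\cdots+m(t_n)$. A path from a vertex of $A$ over $u_0$ to a vertex of $B$ over $u_n$ passes over every $t_k$, so $d_c$ is at least this sum.

Call a subset of a fiber of $\psi$ a \emph{majority} if its degrees add up to at least $2$. Two majorities in the same fiber intersect. By harmonicity, the endpoints of a majority of edges over $t$ form a majority over each end of $t$. A cycle of $G'$ passes over each edge of the tree $D$ an even number of times, so it contains a majority over every edge, and hence every vertex, of its image.

Let $M_k$ be the set of vertices over $u_k$ at distance at most $m(t_1)+\cdots+m(t_k)$ from $A$. We show by induction that $M_k$ is a majority. This holds for $k=0$, since $A$ is a cycle. For $k\geq1$, let $Z$ be a cycle of $c$ passing over $t_k$ or, if there is none, an edge over $t_k$ of degree at least $2$. Then $Z$ contains majorities over both $u_{k-1}$ and $u_k$, and any two vertices of $Z$ are within distance $m(t_k)$. The first majority meets $M_{k-1}$, so the second lies in $M_k$. If no such $Z$ exists, then all edges over $t_k$ have length $m(t_k)$. Those starting in $M_{k-1}$ form a majority, and they end in $M_k$.

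Thus $M_n$ is a majority. It therefore meets $B$, which proves the claim.
\end{proof}

\section*{Appendix: the list of cones}

We now write out $\cF(\tG/G)$ for every maximal cover of genus $4$. An edge and its length are denoted by the same letter. We record each $d_c$ only up to adding a linear function. In particular we ignore bridges, since a bridge lies on all paths between two given vertices or on none. For linear forms $L,f,g$ we abbreviate two lists of cones:
\begin{align*}
\mathcal{P}(L,f,g):&\quad\{f\leq\min(L,g)\},\quad\{g\leq\min(L,f)\};\\
\mathcal{T}(L,f,g):&\quad\{f\leq\min(L,g)\},\quad\{g\leq\min(L,f)\},\quad\{0\leq L\leq\min(f,g)\}.
\end{align*}
An \emph{$\FS_n$-bond} is a minimal edge cut with $n$ edges that has an odd cycle on each side. The list in~\cite{Zak} is arranged by the \emph{type} of the cover, by which we mean the pair (number of $\FS_2$-bonds, number of $\FS_3$-bonds). We give the types for comparison.

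\subsubsection*{The graphs}
To insert a \emph{bead} into an edge is either to subdivide it twice and double the middle edge (a \emph{digon}), or to subdivide it once and attach a loop to the new vertex by a bridge (a \emph{lollipop}). A bead contains one cycle, and is called odd or even according to that cycle. A \emph{necklace} is a circle with beads inserted. A trivalent graph of genus $g\geq3$ that has a loop or a multiple edge arises by inserting a bead into a trivalent graph of genus $g-1$.

In genus $2$ we have the theta graph and the dumbbell. Hence in genus $3$ we have $K_4$, the necklaces with two beads, and one graph consisting of three loops and three bridges. Inserting a bead into a loop or a bridge of one of these creates a \emph{central bridge}, with genus two on both sides. Inserting it into any other edge gives a necklace with three beads, a theta graph with beads in two different edges, or $K_4$ with one bead. Finally, a simple trivalent graph on six vertices is the complement of a hexagon or of two triangles, so it is the prism or $K_{3,3}$. The five cases below are therefore exhaustive.

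\subsubsection*{The prism and $K_{3,3}$}
Two disjoint cycles must both be triangles, so there are none in $K_{3,3}$. For the prism, the decomposition is trivial unless both triangles are odd. In that case the only function is $\min(e,f,g)$, where $e,f,g$ join the triangles. The type is $(0,1)$, and the three cones are $\mathcal{T}(e,f,g)$.

\subsubsection*{A central bridge}
Let $u_1,u_2$ be the ends of the bridge. The side containing $u_i$ is a theta graph or a dumbbell, subdivided at $u_i$. So either it has only loops and bridges, or it consists of a bead $B_i$ joined to $u_i$ by two edges $e_i,f_i$.

If $A$ and $B$ lie on the same side, they are connected by bridges and $d_c$ is linear. Otherwise $d_c$ is the sum of their distances to $u_1$ and $u_2$. The distance to $u_i$ is linear unless the cycle is that of $B_i$ and $c$ avoids $u_i$, in which case it is $\min(e_i,f_i)$. A sum of concave functions is linear on a cone only if each summand is. Hence the walls are the hyperplanes $e_i=f_i$ for those $i$ for which $B_i$ is odd and the other side has an odd cycle, that is, for which $\{e_i,f_i\}$ is an $\FS_2$-bond. If there are $k$ such indices, the type is $(k,0)$ and there are $2^k$ cones.

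\medskip
The graphs in the remaining three cases are labeled as follows.
\begin{center}
\begin{tikzpicture}[font=\small]
\node[bead] (a1) at (1.1,1.2) {$B_1$};
\node[bead] (a2) at (0,-0.8) {$B_2$};
\node[bead] (a3) at (2.2,-0.8) {$B_3$};
\draw (a2) -- node[below] {$e_1$} (a3);
\draw (a1) -- node[right] {$e_2$} (a3);
\draw (a1) -- node[left] {$e_3$} (a2);
\begin{scope}[xshift=4cm]
\node[bead] (b1) at (0,0) {$B_1$};
\node[bead] (b2) at (3.4,0) {$B_2$};
\node[dot,label=above:$u$] (u) at (1.7,1) {};
\node[dot,label=below:$v$] (v) at (1.7,-1) {};
\draw (b1) -- node[above] {$e_1$} (u);
\draw (b2) -- node[above] {$e_2$} (u);
\draw (b1) -- node[below] {$f_1$} (v);
\draw (b2) -- node[below] {$f_2$} (v);
\draw (u) -- node[right] {$g$} (v);
\end{scope}
\begin{scope}[xshift=9.2cm]
\node[bead] (b) at (0,0) {$B_0$};
\node[dot] (n) at (2.8,1.4) {};
\node[dot] (s) at (2.8,-1.4) {};
\node[dot] (w) at (2,0) {};
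\node[dot] (e) at (3.6,0) {};
\draw (b) -- node[above] {$e_1$} (n);
\draw (b) -- node[below] {$e_2$} (s);
\draw (n) -- node[left,pos=0.65] {$f_2$} (w);
\draw (n) -- node[right] {$g_2$} (e);
\draw (s) -- node[left,pos=0.65] {$f_1$} (w);
\draw (s) -- node[right] {$g_1$} (e);
\draw (w) -- node[above] {$h$} (e);
\end{scope}
\end{tikzpicture}
\end{center}

\subsubsection*{A necklace with three beads}
Put $w_i=\min(f_i,g_i)$ if $B_i$ is a digon with edges $f_i,g_i$, and $w_i=0$ if it is a lollipop. Put $L_i=e_i-e_j-e_k$, where $\{i,j,k\}=\{1,2,3\}$. If $c$ contains a cycle going around the necklace, then $G/c$ has only loops and bridges, so $d_c$ is linear. Otherwise $c$ consists of cycles of beads. Each pair of odd beads $B_j,B_k$ thus contributes
\[
\min(e_i,\,e_j+e_k+w_i),\qquad\text{and also}\quad\min(e_i,\,e_j+e_k)\quad\text{if $B_i$ is even.}
\]
With fewer than two odd beads, the decomposition is trivial.

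Suppose that $B_1$ is the only even bead. If it is a lollipop, the type is $(2,0)$ and the cones are $\{L_1\leq0\}$ and $\{L_1\geq0\}$. If it is a digon, the type is $(2,1)$ and the four cones are $\{L_1\leq0\}$ and $\mathcal{T}(L_1,f_1,g_1)$.

Suppose that all three beads are odd and that $r$ of them are digons, so that the type is $(3,r)$. The functions are $\min(L_i,w_i)$ for $i=1,2,3$, and $L_i\geq0$ forces $L_j,L_k\leq0$. Hence there are $4+r$ cones: the central cone
\begin{equation}\label{eq:central1}
\{L_1\leq w_1,\ L_2\leq w_2,\ L_3\leq w_3\},
\end{equation}
the cone $\{L_i\geq0\}$ for each lollipop $B_i$, and the two cones $\mathcal{P}(L_i,f_i,g_i)$ for each digon $B_i$.

\subsubsection*{A theta graph with two beads}
A cycle not contained in a bead runs along two of the three branches from $u$ to $v$. If $c$ contains such a cycle, then $d_c$ is linear unless the third branch carries a bead $B_i$ whose cycle is $A$ or $B$. In that case $d_c=\min(e_i,f_i)$, and $\{e_i,f_i\}$ is an $\FS_2$-bond.

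Conversely, this function occurs whenever $\{e_i,f_i\}$ is an $\FS_2$-bond. If some cycle along the other two branches is odd, pair it with the cycle of $B_i$. If not, the other bead is an odd lollipop, and we take both bead cycles together with the even cycle along those branches.

The only other candidate for $c$ is the union of the two bead cycles. So if the beads are not both odd, the decomposition is either trivial, or of type $(1,0)$ with cones $\{e_i\leq f_i\}$ and $\{f_i\leq e_i\}$. If both are odd, the type is $(2,2)$ and the functions are
\[
\min(e_1,f_1),\qquad\min(e_2,f_2),\qquad\min(e_1+e_2,\ f_1+f_2,\ e_1+g+f_2,\ f_1+g+e_2).
\]
The third is linear on $\{e_1\leq f_1,e_2\leq f_2\}$ and on $\{f_1\leq e_1,f_2\leq e_2\}$. On $\{e_1\leq f_1,f_2\leq e_2\}$ it equals $e_1+f_2+\min(f_1-e_1,e_2-f_2,g)$, and symmetrically on $\{f_1\leq e_1,e_2\leq f_2\}$. Each of the last two regions is therefore cut into three cones, according to which of $|e_1-f_1|$, $|e_2-f_2|$, $g$ is least. There are eight cones in all.

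\subsubsection*{The graph $K_4$ with one bead}
Any two cycles of $K_4$ meet. So an essential $c$ consists of the cycle of $B_0$, which must be odd, and one other odd cycle. If the latter contains $e_1$ and $e_2$, then $d_c$ is linear. With $w_i=\min(f_i,g_i)$, the remaining cycles and their distances to $B_0$ are
\begin{align*}
Z_0&=\{f_1,g_1,f_2,g_2\}:&&\min(e_1,e_2),\\
Z_1&=\{f_2,g_2,h\}:&&\min(e_1,e_2+w_1),\\
Z_2&=\{f_1,g_1,h\}:&&\min(e_2,e_1+w_2).
\end{align*}
These three cycles add up to zero modulo $2$, so either none or two of them are odd. The decomposition is trivial unless $B_0$ and two of the $Z_i$ are odd.

If $Z_0$ and $Z_1$ are odd, the type is $(1,1)$ and the four cones are $\{e_1\leq e_2\}$ and $\mathcal{T}(e_1-e_2,f_1,g_1)$. The case of $Z_0$ and $Z_2$ is symmetric. If $Z_1$ and $Z_2$ are odd, the type is $(1,2)$ and there are five cones: $\mathcal{P}(e_1-e_2,f_1,g_1)$, $\mathcal{P}(e_2-e_1,f_2,g_2)$, and the central cone
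\begin{equation}\label{eq:central2}
\{e_1-e_2\leq w_1,\ e_2-e_1\leq w_2\}.
\end{equation}

\subsubsection*{Comparison with the earlier list}
Our cones agree with those in the Appendix of~\cite{Zak} in all types except $(1,2)$, $(3,1)$, $(3,2)$ and $(3,3)$, provided that the differences printed there in type $(2,2)$ are read as absolute values. In the four exceptional types, that list further cuts the cone~\eqref{eq:central2} along $e_1=e_2$, and the cone~\eqref{eq:central1} along $L_i=0$ for each digon $B_i$. Those fans refine ours, so they resolve $\overline{p}_4$.

The extra walls can be seen to be unnecessary without using vonorms. In both cases, solving the flow equations identifies $\Lambda$ with $\ZZ^4/\ZZ(1,1,1,1)$. We use coordinates $m_0,\ldots,m_3$, put $y_{ij}=m_i-m_j$, and list the values of a flow up to sign.

In type $(1,2)$, the edges $f_1,g_1,f_2,g_2,h$ carry $y_{13},y_{02},y_{01},y_{23},y_{03}$, and the edges $e_1,e_2$ carry $y_{03}\mp y_{12}$. The bead carries $y_{03},y_{12}$ if it is a digon, and $y_{03},2y_{03}$ if it is a lollipop. Give all edges length $1$, which is a point of the wall $e_1=e_2$. Then $e_1$ and $e_2$ together contribute $2y_{03}^2+2y_{12}^2$ to $Q_\ell$.

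In type $(3,r)$ with $B_1$ a digon, the edge $e_i$ carries $m_0+m_i-m_j-m_k$. The bead $B_i$ carries $y_{0i},y_{jk}$ if it is a digon, and $y_{jk},2y_{jk}$ if it is a lollipop. Give $e_1$ length $2$ and all other edges length $1$, which is a point of the wall $L_1=0$. Then $e_1,e_2,e_3$ together contribute $2(y_{02}^2+y_{13}^2+y_{03}^2+y_{12}^2)$, and $B_1$ contributes $y_{01}^2+y_{23}^2$.

In both cases $Q_\ell=\sum_{i<j}p_{ij}y_{ij}^2$ with all six coefficients positive. By~\eqref{eq:Selling}, $Q_\ell$ lies in the interior of a maximal cone of $\tau$. So $\phi$ maps a whole neighborhood of $\ell$ into that cone, and no wall of the minimal decomposition passes through $\ell$.

\end{document}
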